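\documentclass{amsart}
\usepackage{amssymb,enumitem}
\usepackage[parfill]{parskip}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[subsection]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ci}{C_{\infty}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\psum}{\sideset{}{'}\sum}
\newcommand{\pprod}{\sideset{}{'}\prod}

\title[Hecke eigenvalues of the coefficient forms]{Modular forms for
$\GL(r,\F_q[T])$: an elementary determination of the Hecke eigenvalues
of the coefficient forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

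\begin{abstract}
We give a short proof of Gekeler's theorem that the Hecke operator $T_{\fp,i}$
multiplies the coefficient form $g_j$ for $\GL(r,\F_q[T])$ by
$\pi^{q^{\min(i,j)}-1}$, where $\fp=(\pi)$ with $\pi$ monic. The proof needs only
the dictionary between lattices and Drinfeld modules. A comparison of degrees in
the isogeny relation shows that $g_j$ is an eigenform, and the eigenvalue is read
off from the leading term of a derivative. The second step also gives the
eigenvalues on the forms $h,h^2,\dots,h^q$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Hecke operators on Drinfeld modular forms of rank two go back to Goss
\cite{Go80}, and their effect on $t$-expansions was worked out by Gekeler in
\cite{Ge88}. In arbitrary rank $r$ they were defined by Basson, Breuer and Pink
\cite{BBP24}, who computed them on Eisenstein series. For the operator attached to
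$\mathrm{diag}(\pi,1,\dots,1)$, Basson showed that the discriminant and the other
coefficient forms are eigenforms (see the account in \cite[Sections 1 and
2.3]{GU25}). Gezmi\c{s} and \"Ulkem \cite{GU25} found an infinite family of
eigenforms for the same operator, among them the $(q-1)$-th root $h$ of the
discriminant.

Let $\fp=(\pi)$ be a prime of $A=\F_q[T]$, with $\pi$ monic. The operator
$T_{\fp,i}$ sums a function of a rank-$r$ lattice $\Lambda$ over the lattices
$\tL\supset\Lambda$ with $\tL/\Lambda\cong(A/\fp)^i$. Up to a scalar, Basson's
operator is $T_{\fp,r-1}$. The main result of Gekeler's paper \cite{Ge25}, its
Theorem 5.8, covers all $i$. It says that the coefficients $g_1,\dots,g_r=\Delta$
of the Drinfeld module of $\Lambda$ satisfy
\[
  T_{\fp,i}\,g_j=\pi^{q^{\min(i,j)}-1}\,g_j\qquad(1\le i,j\le r).
\]
In \cite{Ge25}, the eigenform property comes from the structure theorem for the
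ring of modular forms, together with the compatibility of Hecke operators with
restriction to the boundary. The eigenvalues come from a formula for the whole
$t$-expansion of $T_{\fp,i}f$, several properties of Goss polynomials, a
congruence for the exponents that occur in $\Delta$, the product formula for
$\Delta$, and the previously known case of rank two.

Here we prove the same statement (Theorem \ref{thm:main}) without quoting any of
these results. Two observations replace them.
\begin{enumerate}[label=(\alph*)]
\item An isogeny with linear coefficient $1$ stays a non-zero polynomial when the
Drinfeld module degenerates, so its source and target drop to the same rank. This
forces $T_{\fp,i}g_j$ to be a multiple of $g_j$.
\item For a lattice $N$ of rank $r-1$, the derivative of $g_j(Az+N)$ with respect
to $z$ is a power series in $t^q$. When such a series is summed over the Hecke
correspondence, only its first term contributes to the first term of the result.
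\end{enumerate}
All $i$, $j$ and $r$ are treated at once, and the induction starts from the
trivial case of rank one.

The plan of comparing one coefficient at the boundary and inducting on the rank is
Gekeler's, as is the division of the lattices $\tL$ into two types \cite[Sections
4 and 5]{Ge25}. Observation (b) has the same source as his congruence
\cite[6.10]{Ge88}, \cite[Proposition 5.2]{Ge25}, namely that $x^{1-q^k}$ is $x$
times a $q$-th power. He differentiates Goss polynomials one at a time;
differentiating the form itself makes them unnecessary. Many more terms of the
expansion of $g_j$ than we need are given in \cite{Ge26}. The description of a
Hecke operator as a sum over kernels of isogenies, on which (a) is based, is
classical; see \cite[1.11]{Ka73} for elliptic curves.

Section \ref{sec:setting} lists the standard facts we use. Sections
\ref{sec:eigen} and \ref{sec:der} establish (a) and (b), and Section
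\ref{sec:main} deduces the theorem. Section \ref{sec:h} is a supplement, and the
only place where the general theory of modular forms enters. There we determine
the eigenvalues on $h^n$ for $1\le n\le q$. The case $n=1$ is \cite[Corollary
5.9]{Ge25} and the case $r=2$ is due to Petrov \cite{Pe13}. For $r>2$, the
question about higher powers of $h$ is raised in \cite[Remark 5.10]{Ge25}. The
growth estimates in Section 6 of \cite{Ge25} are a separate matter, which we do
not discuss.

\textbf{Notation.}

\begin{tabular}{@{}rl}
$\F$ & the field with $q$ elements, of characteristic $p$;\\
$A$, $K_\infty$ & $\F[T]$ and $\F((T^{-1}))$;\\
$\Ci$ & the completion of an algebraic closure of $K_\infty$;\\
$\fp=(\pi)$ & a fixed non-zero prime of $A$, with $\pi$ monic, and $\F_\fp=A/\fp$;\\
$\cL^r$ & the set of lattices (discrete free $A$-submodules) of rank $r$ in $\Ci$;\\
$\sum'$, $\prod'$ & sum and product with the index $0$ left out.
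\end{tabular}

\section{The setting}\label{sec:setting}

(For the facts in \ref{ss:lattices}, see \cite[Chapter 4]{Go96} and \cite[Section
2]{Ge88}.)

\subsection{Lattices and Drinfeld modules}\label{ss:lattices}
A discrete $\F$-subspace $\Lambda$ of $\Ci$ has the \textbf{exponential function}
$e^\Lambda(X)=X\prod'_{x\in\Lambda}(1-X/x)$. It is entire, $\F$-linear and
surjective, with kernel $\Lambda$. We put
\begin{equation}\label{eq:t}
  t_\Lambda(z)=\frac1{e^\Lambda(z)}=\sum_{x\in\Lambda}\frac1{z+x}.
\end{equation}
If $\Lambda\subset\tL$ are two such spaces, then
\begin{equation}\label{eq:comp}
  e^{\tL}=e^W\circ e^\Lambda,\qquad\text{where } W=e^\Lambda(\tL)\cong\tL/\Lambda .
\end{equation}
When $W$ is finite, $e^W$ is a polynomial of degree $|W|$.

For $\Lambda\in\cL^r$, the \textbf{Drinfeld module} $\phi^\Lambda$ is defined by
$\phi^\Lambda_a(e^\Lambda(X))=e^\Lambda(aX)$ for $a\in A$, and the
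\textbf{coefficient forms} by
\begin{equation}
  \phi^\Lambda_T(X)=TX+g_1(\Lambda)X^q+\dots+g_r(\Lambda)X^{q^r}.
\end{equation}
We write $\Delta=g_r$ and put $g_j(\Lambda)=0$ for $j>r$. The tuples
$(g_1(\Lambda),\dots,g_r(\Lambda))$ are exactly the points of $\Ci^r$ with
non-zero last entry. The form $g_j$ has \textbf{weight} $q^j-1$, that is,
$g_j(c^{-1}\Lambda)=c^{q^j-1}g_j(\Lambda)$ for $c\in\Ci^*$.

Let $E_k(\Lambda)=\sum'_{x\in\Lambda}x^{-k}$. The inverse of $e^\Lambda$ under
composition is $\log^\Lambda(X)=X-\sum_{k\ge1}E_{q^k-1}(\Lambda)X^{q^k}$.
Comparing coefficients in $\log^\Lambda\circ\,\phi^\Lambda_T=T\log^\Lambda$ gives
the usual recursion
\begin{equation}\label{eq:rec}
  g_j=(T^{q^j}-T)\,E_{q^j-1}+\sum_{0<k<j}g_{j-k}^{q^k}\,E_{q^k-1}.
\end{equation}

\subsection{Hecke operators}
For $\Lambda\in\cL^r$, let $T_{\fp,i}(\Lambda)$ be the set of lattices
$\tL\supset\Lambda$ with $\tL/\Lambda\cong\F_\fp^i$. It corresponds to the set of
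$i$-dimensional subspaces of $\pi^{-1}\Lambda/\Lambda\cong\F_\fp^r$, and is empty
for $i>r$. For a function $f\colon\cL^r\to\Ci$ put
\[
  (T_{\fp,i}f)(\Lambda)=\sum_{\tL\in T_{\fp,i}(\Lambda)}f(\tL).
\]
On modular forms of type $0$, regarded as functions of lattices, this is the
operator of \cite{Ge25}. For $0\le i\le r$ the number of summands is a Gaussian
binomial coefficient in $|\F_\fp|$, hence is $\equiv1\pmod p$. Thus
\begin{equation}\label{eq:trivial}
  T_{\fp,0}f=f,\qquad T_{\fp,i}(1)=1,\qquad T_{\fp,i}(f^q)=(T_{\fp,i}f)^q .
\end{equation}

\section{The coefficient forms are eigenforms}\label{sec:eigen}

\begin{Proposition}\label{prop:eigen}
For $1\le i,j\le r$, the function $T_{\fp,i}g_j$ on $\cL^r$ is a constant multiple
of $g_j$.
\end{Proposition}

\begin{proof}
\begin{enumerate}[wide,label=(\roman*)]
\item Let $R=\Ci[G_1,\dots,G_r]$ be a polynomial ring, and let $\Phi$ be the
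Drinfeld module over its quotient field with
$\Phi_T(X)=TX+\sum_kG_kX^{q^k}$. The polynomial $\Phi_\pi\in R[X]$ is separable.
Its roots form an $\F_\fp$-space $V$ of dimension $r$, and
\begin{equation}\label{eq:Phipi}
  \Phi_\pi(X)=\pi X\pprod_{x\in V}(1-X/x).
\end{equation}
As $\pi$ is a unit of $R$, the ring $S=R[\,1/x:0\ne x\in V\,]$ is integral over
$R$.

For an $i$-dimensional $\F_\fp$-subspace $H$ of $V$, put
$u_H(X)=X\prod'_{x\in H}(1-X/x)\in S[X]$. Since $u_H\circ\Phi_T$ vanishes on $H$,
there is a unique polynomial $\Phi^H_T(X)=TX+\sum_kG^H_kX^{q^k}$ with
\begin{equation}\label{eq:isog}
  \Phi^H_T\circ u_H=u_H\circ\Phi_T .
\end{equation}
The linear coefficient of $u_H$ is $1$, so solving successively for
$G^H_1,G^H_2,\dots$ shows that they lie in $S$. The Galois group of $\Phi_\pi$
permutes the $H$, and therefore fixes $Q=\sum_HG^H_j$. As $R$ is integrally
closed, $Q\in R$.

To evaluate $Q$ at a point $y\in\Ci^r$, we extend the evaluation map $R\to\Ci$ to
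a homomorphism $\sigma\colon S\to\Ci$. This is possible because $S$ is integral
over $R$.

\item Let $y=(g_1(\Lambda),\dots,g_r(\Lambda))$ with $\Lambda\in\cL^r$. Then
$\sigma$ turns \eqref{eq:Phipi} into a factorization of $\phi^\Lambda_\pi$, which
is separable of degree $|V|$. So the $\sigma(1/x)$ are distinct and non-zero.
Hence $\sigma$ extends to $S[V]$ and maps the $A$-module $V$ isomorphically onto
$\ker\phi_\pi^\Lambda=e^\Lambda(\pi^{-1}\Lambda)$. The $H$ now correspond to the
$\tL\in T_{\fp,i}(\Lambda)$ through $\sigma(H)=e^\Lambda(\tL)$. By \eqref{eq:comp}
we have $e^{\tL}=\sigma(u_H)\circ e^\Lambda$, and \eqref{eq:isog} gives
$\sigma(\Phi^H_T)=\phi^{\tL}_T$. Therefore
\[
  T_{\fp,i}g_j=Q(g_1,\dots,g_r).
\]
The left side has weight $q^j-1$, and the points $y$ considered here are Zariski
dense. So all monomials of $Q$ have weight $q^j-1$, where $G_k$ is given weight
$q^k-1$.

\item Now let $y_j=\dots=y_r=0$. Apply $\sigma$ to \eqref{eq:isog} and compare
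degrees. Since $\sigma(u_H)=X+\cdots$ is not constant,
\[
  \deg\sigma(\Phi^H_T)=\deg\sigma(\Phi_T)<q^j .
\]
Thus $\sigma(G^H_j)=0$ for all $H$, and $Q(y)=0$. Consequently each monomial of
$Q$ contains one of $G_j,\dots,G_r$. The only such monomial of weight $q^j-1$ is
$G_j$.\qedhere
\end{enumerate}
\end{proof}

\section{The effect of Hecke operators on a derivative}\label{sec:der}

\subsection{}
Let $r\ge2$ and $N\in\cL^{r-1}$. Write $t=t_N(z)$ and $\partial=d/dz$. As
$K_\infty N/N$ is compact, $|e^N|$ is bounded on $K_\infty N$, say by $\rho$. If
$0<|t|<1/\rho$, then $z\notin K_\infty N$, and $Az+N$ is a lattice of rank $r$. A
\textbf{power series} will always have a positive radius of convergence, and
identities are meant for small $|t|$. We define functions on $\cL^{r-1}$ by
\begin{equation}
  c_1=T^q-T,\qquad c_j=g_{j-1}^q\quad(2\le j\le r).
\end{equation}
None of them vanishes identically.

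\begin{Lemma}\label{lem:der}
For $1\le j\le r$, the function $g_j(Az+N)$ is a power series in $t$ with constant
term $g_j(N)$. Its derivative is a power series in $t^q$, which begins
\[
  \partial g_j(Az+N)=-c_j(N)\,t^q+\cdots .
\]
\end{Lemma}

\begin{proof}
\begin{enumerate}[wide,label=(\roman*)]
\item For $0\ne a\in A$ we have
\[
  t_N(az)=\frac1{\phi^N_a(1/t)}
  =\frac ta\,\pprod_{x\in\ker\phi^N_a}\frac{xt}{xt-1},
\]
and all these $x$ satisfy $|x|\le\rho$. So on a fixed disc $|t|\le\delta<1/\rho$,
the function $t_N(az)$ is a power series in $t$ bounded by $\delta/|a|$. It equals
$t/a$ if $a\in\F^*$, and is divisible by $t^2$ otherwise. By \eqref{eq:comp},
\[
  e^{Az+N}(X)=e^N(X)\pprod_{a\in A}\bigl(1-t_N(az)\,e^N(X)\bigr).
\]
Hence the coefficients of $e^{Az+N}$ are power series in $t$, whose constant terms
are the coefficients of $e^N$. The equation $\phi_T(e(X))=e(TX)$ expresses $g_j$
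as a universal polynomial in the coefficients of $e$, and the first assertion
follows.

\item Let $k\ge1$. Differentiating termwise and using \eqref{eq:t}, we get
\[
  \partial E_{q^k-1}(Az+N)=\psum_{a\in A}\ \sum_{b\in N}\frac a{(az+b)^{q^k}}
  =\psum_{a\in A}a\,t_N(az)^{q^k}.
\]
By (i) this is a power series in $t^{q^k}$. Its first term is $-t^{q^k}$, which
comes from the $q-1$ elements $a\in\F^*$.

\item As $\partial$ kills $q$-th powers, \eqref{eq:rec} gives
\[
  \partial g_j=(T^{q^j}-T)\,\partial E_{q^j-1}
  +\sum_{0<k<j}g_{j-k}^{q^k}\,\partial E_{q^k-1}.
\]
The right side is a power series in $t^q$ without constant term. Only the summand
containing $\partial E_{q-1}$ contributes to the coefficient of $t^q$, and it
contributes $-c_j(N)$.\qedhere
\end{enumerate}
\end{proof}

The next lemma says that summation over translates preserves the first coefficient
of such a series.

\begin{Lemma}\label{lem:sum}
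Let $L\subset M$ be lattices of the same rank, and let
$F(z)=\sum_{n\ge1}b_n\,t_L(z)^{qn}$ be a power series. Then
\[
  t_M(z)^{-q}\sum_{v\in M/L}F(z+v)\longrightarrow b_1
  \qquad\text{as } t_L(z)\to0 .
\]
\end{Lemma}

\begin{proof}
Put $s=t_L(z)$, $W=e^L(M)$ and $m=|W|$. The sum in question is
$\sum_nb_nP_n^q$, where
\[
  P_n=\sum_{v\in M/L}t_L(z+v)^n=\sum_{w\in W}\Bigl(\frac s{1+ws}\Bigr)^n
  =\sum_{k\ge0}\binom{-n}k\Bigl(\sum_{w\in W}w^k\Bigr)s^{n+k}.
\]
By \eqref{eq:t} and \eqref{eq:comp}, $P_1=t_M(z)=1/e^W(1/s)$, which has order
exactly $m$ in $s$. Since $\binom{-1}k=\pm1$, it follows that $\sum_ww^k=0$ for
$k<m-1$. Hence $P_n$ has order at least $m+n-1$, which exceeds $m$ for $n\ge2$.
\end{proof}

\begin{Proposition}\label{prop:lead}
Let $f$ and $c$ be functions on $\cL^r$ and $\cL^{r-1}$, respectively. Suppose
that, for every $N\in\cL^{r-1}$, the function $f(Az+N)$ is a power series in
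$t=t_N(z)$, and $\partial f(Az+N)=c(N)\,t^q+\cdots$ is a power series in $t^q$.
Then for $1\le i\le r$,
\[
  \lim_{t\to0}\ t^{-q}\,\partial(T_{\fp,i}f)(Az+N)
  =\pi^{q-1}\,(T_{\fp,i-1}c)(N).
\]
\end{Proposition}

\begin{proof}
\begin{enumerate}[wide,label=(\roman*)]
\item A lattice $\tL\in T_{\fp,i}(Az+N)$ lies in $\pi^{-1}Az\oplus\pi^{-1}N$, and
its projection to the first summand is $Az$ or $\pi^{-1}Az$. Putting
$\tN=\tL\cap\pi^{-1}N$, we obtain each $\tL$ exactly once in the following list:
\begin{align*}
  &Az+\tN, && \tN\in T_{\fp,i}(N) &&\text{(type 1)},\\
  &A(z/\pi+v)+\tN, && \tN\in T_{\fp,i-1}(N),\ \ v\in\pi^{-1}N/\tN
     &&\text{(type 2)}.
\end{align*}
Conversely, all lattices in the list belong to $T_{\fp,i}(Az+N)$.

\item For type 1, $1/t_{\tN}(z)$ is a polynomial in $1/t$ of degree $|\tN/N|>1$,
by \eqref{eq:comp}. So $\partial f(Az+\tN)$ is divisible by $t^{2q}$ and
contributes $0$ to the limit.

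\item For type 2, fix $\tN$ and put $F(z)=\partial f(Az+\tN)$. By the chain rule,
the lattices with this $\tN$ contribute $\pi^{-1}\sum_vF(z/\pi+v)$ to the
derivative. By \eqref{eq:t} we have $t_{\pi^{-1}N}(z/\pi)=\pi t$. Its reciprocal
is a polynomial in $1/t_{\tN}(z/\pi)$, so $t_{\tN}(z/\pi)$ tends to $0$ with $t$.
Lemma \ref{lem:sum}, for $\tN\subset\pi^{-1}N$ and the argument $z/\pi$, shows
that the contribution to the limit is $\pi^{-1}\pi^q\,c(\tN)$. It remains to sum
over $\tN\in T_{\fp,i-1}(N)$.\qedhere
\end{enumerate}
\end{proof}

\section{The eigenvalues on the coefficient forms}\label{sec:main}

\begin{Theorem}[Gekeler]\label{thm:main}
Let $r\ge1$ and $1\le i,j\le r$. The coefficient form $g_j$ of rank $r$ is an
eigenform of $T_{\fp,i}$, and
\begin{equation}\label{eq:main}
  T_{\fp,i}\,g_j=\pi^{q^{\min(i,j)}-1}\,g_j .
\end{equation}
\end{Theorem}

\begin{proof}
Formula \eqref{eq:main} also holds, trivially, for $i=0$. For $r=1$ it says that
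$g_1(\pi^{-1}\Lambda)=\pi^{q-1}g_1(\Lambda)$, which is true since $g_1$ has weight
$q-1$.

Let $r\ge2$, and assume \eqref{eq:main} in rank $r-1$. By Proposition
\ref{prop:eigen}, $T_{\fp,i}g_j=\lambda g_j$ with a constant $\lambda$. Evaluate
this at $Az+N$, differentiate, divide by $-t^q$ and let $t\to0$. Lemma
\ref{lem:der} and Proposition \ref{prop:lead} give
\[
  \lambda\,c_j=\pi^{q-1}\,T_{\fp,i-1}c_j\qquad\text{on }\cL^{r-1}.
\]
If $j=1$, then $c_j$ is constant, and $\lambda=\pi^{q-1}$ by \eqref{eq:trivial}.
If $j\ge2$, then $c_j=g_{j-1}^q$. With $m=\min(i,j)$, the induction hypothesis and
\eqref{eq:trivial} yield
\[
  \lambda=\pi^{q-1}\bigl(\pi^{q^{m-1}-1}\bigr)^q=\pi^{q^m-1}.\qedhere
\]
\end{proof}

\begin{Example}
For $\pi=T$ the eigenvalue on $\Delta$ can be checked by hand. Choose $\Lambda$
with $\phi^\Lambda_T(X)=TX+X^{q^r}$. For $\tL\in T_{\fp,i}(\Lambda)$ and
$H=e^\Lambda(\tL)$, the top coefficients in \eqref{eq:isog} give
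$\Delta(\tL)=\prod'_{x\in H}x^{q^r-1}$. Each factor equals $-T$, so
$\Delta(\tL)=T^{q^i-1}$. As the number of $\tL$ is $\equiv1\pmod p$ and
$\Delta(\Lambda)=1$, this agrees with \eqref{eq:main}.
\end{Example}

\section{The eigenvalues on powers of $h$}\label{sec:h}

\subsection{Oriented lattices}
Forms of non-zero type are functions of \textbf{oriented lattices}, that is, of
lattices with an ordered basis given up to $\SL(r,A)$. As in \cite[Section
3]{Ge25}, a lattice $\tL\in T_{\fp,i}(\Lambda)$ is oriented so that the matrix
expressing the basis of $\Lambda$ through that of $\tL$ has monic determinant.
This defines $T_{\fp,i}$ on such functions. We orient $Az+N$ by $z$ followed by
the basis of $N$.

\subsection{Known facts about $h$}\label{ss:h}
We use the following.
\begin{enumerate}[label=(\alph*)]
\item There is a modular form $h=h^{(r)}$ of weight $w=(q^r-1)/(q-1)$ and type $1$
with $h^{q-1}=(-1)^{r-1}\Delta$ \cite[Theorem 3.8]{Ge17}. In rank one, $h(Az)$ is
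a constant multiple of $1/z$. These roots can be chosen so that the $t$-expansion
of $h^{(r)}(Az+N)$ begins with $h^{(r-1)}(N)^q\,t$ (\cite[Corollary 6.3]{BB17},
where the normalization differs by constants).
\item The algebra of modular forms for $\GL(r,A)$ is
$\Ci[g_1,\dots,g_{r-1},h]$, and Hecke operators preserve the space of forms of a
given weight and type \cite[Sections 12 and 17]{BBP24}.
\end{enumerate}

\begin{Theorem}\label{thm:h}
For $1\le n\le q$ and $0\le i\le r$,
\[
  T_{\fp,i}(h^n)=\pi^{n(q^i-1)/(q-1)}\,h^n .
\]
\end{Theorem}

\begin{proof}
\begin{enumerate}[wide,label=(\roman*)]
\item The case $n=q$ follows from $n=1$ by taking $q$-th powers, and the case
$n=q-1$ is Theorem \ref{thm:main}. So let $1\le n<q-1$. By \ref{ss:h}(b), $h^n$
spans the space of forms of weight $nw$ and type $n$. It is therefore an eigenform
of $T_{\fp,i}$, say with eigenvalue $\mu_{i,r}$. Clearly $\mu_{0,r}=1$ and
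$\mu_{1,1}=\pi^n$. Assume from now on that $r\ge2$ and $i\ge1$.

\item Let $\partial_kF(z)$ be the coefficient of $\varepsilon^k$ in the Taylor
series of $F(z+\varepsilon)$. The proof of Proposition \ref{prop:lead} uses only
two properties of $\partial$: linearity, and the chain rule for
$z\mapsto z/\pi+v$. For $\partial_k$ the chain rule gives the factor $\pi^{-k}$.
So the proposition holds with $\partial_k$ in place of $\partial$ and $\pi^{q-k}$
in place of $\pi^{q-1}$. It also holds for oriented lattices. Indeed, the changes
of basis are block triangular with first entry $1$ or $\pi$, so a lattice of type
1 or 2 is oriented by $z$ or by $z/\pi+v$, followed by the basis of $\tN$.

\item Evaluate all forms at $Az+N$, and put $D=h^{q-1}=(-1)^{r-1}\Delta$. Modulo
$\varepsilon^q$, a $q$-th power does not change under $z\mapsto z+\varepsilon$.
Each term $(az+b)^{1-q^k}$ of $E_{q^k-1}$ is $az+b$ times a $q$-th power. Hence
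\eqref{eq:rec} gives
\[
  D(z+\varepsilon)\equiv D(z)+\varepsilon\,\partial D(z)\pmod{\varepsilon^q}.
\]
From $h^n=(h^q)^{n+1-q}D^{q-n}$ we conclude that
\[
  \partial_{q-n}(h^n)=(h^q)^{n+1-q}\,(\partial D)^{q-n}.
\]
Let $\eta=h^{(r-1)}(N)$, which is non-zero. By \ref{ss:h}(a) and Lemma
\ref{lem:der}, both $h^q=\eta^{q^2}t^q+\cdots$ and
$\partial D=\eta^{q(q-1)}t^q+\cdots$ are power series in $t^q$. Therefore so is
\[
  \partial_{q-n}(h^n)=\eta^{qn}\,t^q+\cdots .
\]

\item Apply (ii) with $k=q-n$, $f=h^n$ and $c=(h^{(r-1)})^{qn}$. We obtain
$\mu_{i,r}=\pi^n\mu_{i-1,r-1}^q$, and by induction
$\mu_{i,r}=\pi^{n(1+q+\dots+q^{i-1})}$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
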